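\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 10 mm
\noindent
{\Large\bf Fermion masses and mixing from one set of family charges and one
small parameter.}
\vskip 12 mm

\noindent
A symmetry explains a hierarchy only if the hierarchy survives when the allowed
couplings take arbitrary values of order one. For the fermion spectrum this test
is best phrased in powers of $\lambda\simeq0.225$. The top Yukawa coupling is of
order one, and the quarks follow the pattern
\begin{equation}\label{mass}
m_u:m_c:m_t\sim\lambda^8:\lambda^4:1\,,\qquad
m_d:m_s:m_b\sim\lambda^{a+2}:\lambda^{a}:1\,,
\end{equation}
\begin{equation}\label{ckm}
|V_{us}|\sim\lambda\,,\qquad |V_{cb}|\sim\lambda^2\,,\qquad
|V_{ub}|\sim\lambda^b\,.
\end{equation}
Since $m_s/m_b\simeq0.4\lambda^2\simeq1.8\lambda^3$ and
$|V_{ub}|\simeq0.34\lambda^3\simeq1.5\lambda^4$, I will allow both $a=2,3$ and
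both $b=3,4$.\footnote{Quark data are taken from Table II of ref.[1], with masses
at 1 TeV. Running to a high scale changes the quoted coefficients by factors of
order one.}
The charged leptons resemble the down quarks, while the neutrinos show a mild
hierarchy and large mixing.

\medskip\noindent
A horizontal $U(1)_X$ can produce such patterns [2]. In the scheme of
Ib\'a\~nez and Ross [3] and of Papageorgiu [4], left- and right-handed fields
share their family charge, so the textures are symmetric, and the anomalies
cancel by the Green-Schwarz mechanism. That scheme needs two expansion
parameters, $\lambda^2$ for the up quarks and $\lambda$ for the down quarks, and
ref.[4] leaves the relation between them as an open problem. Later symmetric
models kept two parameters, with Abelian [5] or non-Abelian [6] symmetry. Jain
and Shrock [7] needed only one, using two singlets of unequal charge, but their
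textures give $|V_{us}|\sim\lambda^2$ unless a coefficient makes up the
difference. The one-parameter models known to me that pass the test abandon the
symmetric form. They give different family charges to different species, as in
ref.[8] and in the recent scans [1,9], or they mix the families with vector-like
matter [10].

\medskip\noindent
I will show that the symmetric form can be kept, with a single parameter and
with the ingredients of refs.[3,4] alone: a pair of oppositely charged singlets
and heavy Higgs doublets. For the quarks, one heavy pair of doublets is necessary
and sufficient, and with one pair exactly two sets of family charges work. One of
them, $(4,2,0)$, can be given to all six species $Q,u^c,d^c,L,e^c,N$, up to
family-blind shifts. It then also yields the charged lepton hierarchy, large
neutrino mixing, and anomaly cancellation with $\sin^2\theta_W=3/8$.

\medskip\noindent
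Consider the supersymmetric standard model with three right-handed neutrinos and
a gauged $U(1)_X$. Two singlets $\sigma_\pm$ of charges $\pm\eta$ have vacuum
expectation values (vev's) of order $\lambda^\eta\Lambda$, where $\Lambda$ is the
cutoff and $\eta>0$ is free. An operator of charge $n$ then has a coefficient
$c\,\lambda^{|n|}$ if $n$ is a multiple of $\eta$, and is absent otherwise. A
fixed ratio between the two vev's is absorbed in the $c$'s, which are independent
complex numbers. All statements refer to $\lambda\to0$ and to {\it generic}
$c$'s, meaning all values outside a set of measure zero. The symbols $\sim$ and
$\simeq$ mean that a ratio tends to a nonzero constant and to one, respectively.

The fields $Q_i,u^c_i,d^c_i$ carry the same family charge $x_i$, up to a
family-blind shift for each species. The differences $x_i-x_j$ must be multiples
of $\eta$. Otherwise $M_uM_u^\dagger$ and $M_dM_d^\dagger$ split into the same
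blocks and some CKM entries vanish. Our mass matrices will have entries
$M_{ij}\sim\lambda^{F(x_i+x_j)}$ with $|F(n)-F(n')|\le|n-n'|$. Normalising the
kinetic terms [11] replaces $M$ by $A^TMB$, where $A$, $B$ and their inverses
have entries $O(\lambda^{|x_i-x_j|})$. This map and its inverse preserve the
bounds $M_{ij}=O(\lambda^{F(x_i+x_j)})$. It therefore acts invertibly on the
leading coefficients, and we may work in the canonical basis.

\medskip\noindent
We need to diagonalise such a matrix when $m_1\ll m_2\ll m_3$. The orders of
$m_3$ and $m_3m_2$ are those of the largest entry and of the largest $2\times2$
minor, and a generic minor has the order of its largest term. Two entries of
maximal order in different rows and columns would thus give $m_2\sim m_3$. As the
exponents are symmetric, there is a single largest entry and it lies on the
diagonal. Call it $M_{33}$ and put
\begin{equation}
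S_{ij}=M_{ij}-M_{i3}M_{3j}/M_{33}\,,\qquad i,j=1,2\,.
\end{equation}
Row and column operations that tend to the identity turn $M$ into
$S\oplus M_{33}$, so $S$ has the singular values $m_{1,2}$ to leading order. If
its largest entries have generic coefficients, the same argument gives $S$ a
single largest entry, again on the diagonal. When this is $S_{22}$ we can write
$M=L\Delta R$, where $L$ is upper and $R$ lower triangular, both have unit
diagonal, and both tend to the identity:
\begin{equation}\label{ldr}
L_{i3}=\frac{M_{i3}}{M_{33}}\,,\quad L_{12}=\frac{S_{12}}{S_{22}}\,,\quad
\Delta={\rm diag}\Big(S_{11}-\frac{S_{12}S_{21}}{S_{22}},\,S_{22},\,M_{33}\Big).
\end{equation}
The entries of $R$ follow by transposing $M$, and $m_i\simeq|\Delta_i|$.

Let the rows of $M$ label the left-handed fields, and let $\psi_k$ be the left
singular vectors. Suppose that both quark sectors have the masses (\ref{mass})
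and that $L_{i3},R_{3i}=O(\lambda^2)$ for $i=1,2$. Expanding $Me_3$ and
$(M^\dagger)^{-1}e_1$ in the $\psi_k$ gives
\begin{equation}
Le_3\propto\psi_3+\sum_{k<3}O\Big(\lambda^2\frac{m_k}{m_3}\Big)\psi_k\,,\qquad
(L^\dagger)^{-1}e_1\propto\psi_1+\sum_{k>1}O\Big(\frac{m_1}{m_k}\Big)\psi_k\,.
\end{equation}
Put $T=L_u^{-1}L_d$. The scalar product of $(L_u^\dagger)^{-1}e_1$ with $L_de_3$
is $T_{13}$. The angles between the two lightest and between the two heaviest
states have squared sines $|V_{us}|^2+|V_{ub}|^2$ and $|V_{cb}|^2+|V_{ub}|^2$.
This gives the familiar formulae [12], with error terms:
\begin{equation}\label{V}
\begin{aligned}
|V_{us}|&\simeq|T_{12}|+O(\lambda^2)\,,& T_{12}&=L^d_{12}-L^u_{12}\,,\\
|V_{cb}|&\simeq|T_{23}|+o(\lambda^2)\,,& T_{23}&=L^d_{23}-L^u_{23}\,,\\
|V_{ub}|&\simeq|T_{13}|+o(\lambda^4)\,,&
T_{13}&=L^d_{13}-L^u_{13}-L^u_{12}T_{23}\,.
\end{aligned}
\end{equation}
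The last error is $o(\lambda^4)$ because the admixtures of size $O(\lambda^4)$
multiply off-diagonal CKM entries, which tend to zero. Exchanging the two sectors
gives $|V_{td}|\simeq|T_{13}-T_{12}T_{23}|+O(\lambda^4)$.

\medskip\noindent
We begin with the up quarks, coupled to a Higgs doublet $h_u$ of definite charge.
The largest entry is diagonal and unsuppressed, so after a common shift $x_3=0$
and $(M_u)_{ij}\sim\lambda^{|x_i+x_j|}$. Since $|x_i+x_j|\le|x_i|+|x_j|$, the
matrix $S$ has the same exponents and generic coefficients. Label its largest
entry $(2,2)$ and fix the overall sign of the charges. Then eq.(\ref{mass})
requires
\[
x_2=2\,,\quad |x_1|>2\,,\quad |x_1+2|>4\,,\quad
\min\big(2|x_1|,\,2|x_1+2|-4\big)=8\,.
\]
The solutions are $x_1=4$ and $x_1=-8$, the Giudice and Fritzsch textures of
ref.[4]:
\begin{equation}\label{Mu}
M_u^G\sim\begin{pmatrix}\lambda^8&\lambda^6&\lambda^4\\
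\lambda^6&\lambda^4&\lambda^2\\ \lambda^4&\lambda^2&1\end{pmatrix},\qquad
M_u^F\sim\begin{pmatrix}\lambda^{16}&\lambda^6&\lambda^8\\
\lambda^6&\lambda^4&\lambda^2\\ \lambda^8&\lambda^2&1\end{pmatrix}.
\end{equation}
Both have $L^u_{12}\sim L^u_{23}\sim\lambda^2$ and $L^u_{13}=O(\lambda^4)$.

\medskip\noindent
For the down quarks a Higgs of definite charge is not enough. Whatever its
charge, it gives a convex function $F$. This remains true if the down sector has
an expansion parameter of its own, or if the two vev's have different orders, one
of them possibly zero (so that $F=+\infty$ on a half-line). The well-known
trouble of the Fritzsch texture with $V_{cb}$ extends to all these cases.

\medskip\noindent
{\bf (A)} {\it If $F$ is convex and $m_d\ll m_s\ll m_b$, then generic
coefficients do not give $|V_{ub}|^2+|V_{cb}|^2\ll m_s/m_b$, whatever the up
quark matrix is.}

\medskip\noindent
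To prove this, normalise the largest entry of $M=M_d$ to $M_{33}=1$ and let
$\theta=\max(|M_{13}|,|M_{23}|)\ll1$. Convexity gives
$F(2x_i)+F(2x_3)\ge2F(x_i+x_3)$, so $M_{11}$ and $M_{22}$ are $O(\theta^2)$. If
$M_{12}\sim M_{21}$ were much larger than $\theta^2$, these entries would
dominate $S$ and give $m_d\sim m_s$. Hence $S=O(\theta^2)$ and
$m_s/m_b=O(\theta^2)$.

The state $b_L$ then lies along the third column of $M$, up to $O(\theta^2)$.
Two different values of the leading coefficient of the larger of $M_{13},M_{23}$
give directions an angle of order $\theta$ apart. For at most one value can $b_L$
lie within $o(\theta)$ of $t_L$, and this proves (A). Kinetic terms need only be
bounded with bounded inverse here, since they then change masses and angles by
bounded factors.

Eqs.(\ref{mass},\ref{ckm}) have
$|V_{cb}|^2\sim\lambda^4\ll\lambda^a$. A second scale therefore does not repair
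the down sector, and the light down-type Higgs must be a mixture of charges.

\medskip\noindent
Let us then add one pair of doublets. Mixing with heavy Higgses was proposed in
refs.[3,4]. Here the size of the mixing will itself follow from the charges. One
pair of doublets must remain light without a cancellation between coefficients,
so the $2\times2$ doublet mass matrix has a vanishing row or column, and only one
of the light doublets is a mixture. By (A) it is the down-type one. Thus
eq.(\ref{Mu}) still holds, and the superpotential contains
$\bar H(\mu_1H_1+\mu_2H_2)$.\footnote{A mass for $h_u$ is forbidden by the
family-blind $Z_4^R$ of ref.[13], with charge 1 for quarks and leptons, 2 for
$\bar H$ and the superpotential, and 0 for $h_u$, $H_{1,2}$ and $\sigma_\pm$. It
allows all the couplings used below and contains matter parity.}

Write the charge of $Q_id^c_jH_k$ as $x_i+x_j-p_k$, and that of $\bar HH_k$ as
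$r-p_k$. The light doublet has components $(\mu_2,-\mu_1)$ with
$\mu_k\sim\lambda^{|r-p_k|}\Lambda$. The exponents of $M_d$ relative to its
$(3,3)$ entry are therefore $f(x_i+x_j)$, where $f(0)=0$ and
\begin{equation}\label{f}
f=\min(f_1,f_2)\,,\quad f_k(n)=w_k+|n-p_k|\,,\quad
w_2-w_1=|r-p_1|-|r-p_2|\,.
\end{equation}
This function need not be convex, and all its solutions can be found.

\medskip\noindent
{\bf (B)} {\it With one heavy pair, eqs.(\ref{mass},\ref{ckm}) can be obtained
for exactly two sets of family charges, up to relabelling, a common shift and an
overall sign:
\begin{itemize}
\item $x=(4,2,0)$, which gives $a=b=3$ and requires $p_1\le0$, $p_2=9/2$ and
$r=7/2$;
\item $x=(-8,2,0)$, which gives $b=4$ with either value of $a$ and requires
$p_1=(a-5)/2$.
\end{itemize}
Both can be realised with $\eta=1/2$.}

\medskip\noindent
We first translate eqs.(\ref{mass},\ref{ckm}) into conditions on $f$. The state
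$b_L$ lies along the column through the largest entry of $M_d$, up to
$O(m_s/m_b)$. It must also lie within $O(\lambda^2)$ of
$t_L=e_3+O(\lambda^2)$. So the largest entry is $(3,3)$, and $f(x_1),f(2)\ge2$.
As $f$ has slopes $\pm1$, this forces $f(2)=2$.

With $M_{33}=1$, the matrix $S$ now differs from the upper block of $M_d$ by
$O(\lambda^4)\ll m_s/m_b$. That block thus has a single largest entry, which is
diagonal and of order $\lambda^a$. If it were $(1,1)$, then $d_L$ would tend to
$e_2$ and $V_{ud}$ to zero. Hence $f(4)=a$, and eq.(\ref{V}) applies.

In $T_{13}$ the term $L^u_{12}T_{23}$ is of order $\lambda^4$, so
$b=\min(f(x_1),4)$. In particular $f(x_1)\ge3$, which gives
$M_{13}M_{32}=O(\lambda^5)$ and $M_{13}M_{31}=O(\lambda^6)$. The Cabibbo angle
requires $S_{12}\sim\lambda^{a+1}$, which must then come from $M_{12}$. Finally
$S_{12}S_{21}/S_{22}\sim\lambda^{a+2}$, so $m_d$ is of the right order precisely
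when $M_{11}=O(\lambda^{a+2})$. Altogether
\begin{equation}\label{cond}
\begin{gathered}
f(0)=0\,,\qquad f(2)=2\,,\qquad f(4)=a\,,\qquad f(x_1+2)=a+1\,,\\
\min(f(x_1),4)=b\,,\qquad f(2x_1)\ge a+2\,.
\end{gathered}
\end{equation}
Conversely, these conditions imply eqs.(\ref{mass},\ref{ckm}) through
eqs.(\ref{ldr},\ref{V}).

To solve them, label the doublets so that $f_1(0)=0$. Then $f_1(2)\ge2$ forces
$p_1\le0$ and $w_1=p_1$, so that $f_1(n)=n$ for $n\ge0$. Since $a<4$, we need
$f_2(4)=a$.

If $x_1=4$, then $b=f(4)=a$, so both equal 3. Also $f(6)=4<f_1(6)$, so
$f_2(6)=4$. The values $f_2(4)=3$ and $f_2(6)=4$ fix $p_2=9/2$ and $w_2=5/2$, and
eq.(\ref{f}) then gives $r=7/2$. The remaining conditions hold, because
$f_2(0)=7$, $f_2(2)=5$ and $f(8)=6$.

If $x_1=-8$, the inequalities $f_2(2)\ge2$ and $f_2(4)\le3$ require $p_2>2$, and
so $f_2(-6)=f_2(2)+8\ge10$. Therefore $f_1(-6)=a+1$, which fixes $p_1=(a-5)/2$.
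It follows that $f(-8)=a+3$ and $f(-16)=a+11$, so $b=4$. The choice $p_2=4$,
$r=(a+4)/2$ gives $w_2=a$ and satisfies all of eq.(\ref{cond}). This completes
the proof of (B).

\medskip\noindent
From now on we take the first solution with $\eta=1/2$, so that $\lambda$ is of
the order of the gauge-invariant ratio $\langle\sigma_+\sigma_-\rangle/\Lambda^2$.
The heavy pair has a mass of order $\lambda\Lambda$, the light doublet is
$H_1+O(\lambda^{5/2})H_2$, and
\begin{equation}\label{Md}
M_d\sim\begin{pmatrix}\lambda^6&\lambda^4&\lambda^3\\
\lambda^4&\lambda^3&\lambda^2\\ \lambda^3&\lambda^2&1\end{pmatrix}.
\end{equation}
The third family couples to itself and to the second through $H_1$, and the other
entries come from $H_2$. The relation $m_d/m_s\sim(m_u/m_c)^{1/2}$, for which
refs.[3,4] introduced their second scale, now follows from the charges.

Let $u_{ij}$ and $d_{ij}$ be the coefficients in $M_u^G$ and $M_d$, with
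$u_{33}=d_{33}=1$. To leading order the data are reproduced by
\begin{equation}
\begin{gathered}
|u_{22}-u_{23}u_{32}|\simeq1.4\,,\qquad|\det u|\simeq1.7\,,\qquad
|d_{23}-u_{23}|\simeq0.8\,,\\
|d_{22}|\simeq|d_{12}|\simeq|d_{21}|\simeq1.8\,,\qquad|d_{13}|\simeq0.34\,.
\end{gathered}
\end{equation}
The formula for $V_{td}$ shows that the CP violating phase is set by the argument
of $T_{13}/(T_{12}T_{23})$, which is unconstrained.

\medskip\noindent
The leptons can now be included without any new family charges. Set $p_1=0$ and
choose the family-blind shifts as follows:
\begin{equation}\label{X}
\begin{array}{c|ccc|cccc|c}
&Q_i,u^c_i,e^c_i&d^c_i,L_i&N_i&h_u&H_1&H_2&\bar H&\sigma_\pm\\ \hline
X&(4,2,0)&(3,1,-1)&(2,0,-2)&0&1&-\frac72&\frac52&\pm\frac12
\end{array}
\end{equation}
Then $M_e$ has the texture (\ref{Md}). This gives $m_\tau\sim m_b$,
$m_em_\mu\sim m_dm_s$ and $m_e:m_\mu:m_\tau\sim\lambda^5:\lambda^3:1$, with
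left-handed angles $\theta^e_{12}\sim\lambda$, $\theta^e_{23}\sim\lambda^2$ and
$\theta^e_{13}\sim\lambda^3$. The measured masses correspond to
$|e_{12}|\simeq|e_{21}|\simeq1.6$ and $|e_{22}|\simeq5.2$. The last number
contains the Georgi-Jarlskog factor of three [14], which remains unexplained.

\medskip\noindent
Large lepton mixing must then come from the neutrinos. It cannot arise if the
Dirac matrix $M_D$ has the texture $M_u^G$, for any Majorana matrix $M_R$ that is
independent of the Dirac coefficients. Indeed, write $M_D=DCD$ with
$D={\rm diag}(\lambda^4,\lambda^2,1)$. The seesaw gives $m_\nu=-DCKC^TD$ with
$K=DM_R^{-1}D$. For generic $C$ the $(3,3)$ entry of $CKC^T$ has the order of the
largest entry of $K$, so the heaviest light neutrino is $\nu_\tau$ up to
$O(\lambda^2)$. The shifts in eq.(\ref{X}) avoid this.

\medskip\noindent
{\bf (C)} {\it With the charges (\ref{X}), the seesaw gives three light neutrino
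masses of the same order and a lepton mixing matrix whose nine entries are all of
order one. In the charged lepton mass basis, and in units of the largest neutrino
mass,}
\begin{equation}\label{pred}
m_{ee}=O(\lambda^2)\,,\qquad m_{e\mu}=O(\lambda)\,,\qquad
m_{ee}m_{\mu\mu}-m_{e\mu}^2=O(\lambda^3)\,.
\end{equation}

\noindent
The operators $L_iN_jh_u$ and $N_iN_j$ have charges $x_i+x_j-3$ and $x_i+x_j-4$.
Therefore
\begin{equation}\label{MD}
M_D\sim\lambda v_u\begin{pmatrix}\lambda^4&\lambda^2&1\\
\lambda^2&1&1\\ 1&1&\lambda^2\end{pmatrix},\qquad
M_R\sim M_0\begin{pmatrix}\lambda^4&\lambda^2&1\\
\lambda^2&1&\lambda^2\\ 1&\lambda^2&\lambda^4\end{pmatrix},
\end{equation}
where $M_0$ is the scale of lepton number violation. Placing the charge of one
$N$ midway between those of two doublets is a known way to obtain a large angle
[15]. Here this happens for $(L_1,L_2)$ and for $(L_2,L_3)$ at once, because the
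quark sector has forced the $x_i$ to be equally spaced.

Both matrices in eq.(\ref{MD}) have nonsingular limits. Call the coefficients of
$M_D$ $y_{ij}$, and call the $(1,3)$ and $(2,2)$ coefficients of $M_R$ $\rho$ and
$\kappa$. As $\lambda\to0$, the light mass matrix in units of
$-\lambda^2v_u^2/M_0$ tends to
\begin{equation}\label{mnu}
m=\begin{pmatrix}0&0&y_{13}y_{31}/\rho\\
0&y_{22}^2/\kappa&y_{23}y_{31}/\rho+y_{22}y_{32}/\kappa\\
y_{13}y_{31}/\rho&y_{23}y_{31}/\rho+y_{22}y_{32}/\kappa&y_{32}^2/\kappa
\end{pmatrix}.
\end{equation}
This is the two-zero texture $A_1$ of ref.[16], with four independent entries.
Its determinant $-m_{13}^2m_{22}$ is nonzero, so the three masses have the same
order.

A degeneracy of the masses, or a zero in the mixing matrix, is an algebraic
condition on the coefficients. One example therefore shows that neither occurs
generically. Take $\rho=\kappa=y_{22}=y_{31}=-y_{32}=1$, $y_{13}=2/5$ and
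$y_{23}=9/5$. Then
\[
5m=\begin{pmatrix}0&0&2\\0&5&4\\2&4&5\end{pmatrix},\qquad
\det(t-5m)=t^3-10t^2+5t+20\,.
\]
The roots are $t\simeq-1.134,\ 1.912,\ 9.223$, and the eigenvectors
$(2/t,\,4/(t-5),\,1)$ have no vanishing component. This example is already close
to the data [17], which are shown in brackets:
\begin{equation}
\begin{aligned}
\sin^2\theta_{12}&\simeq0.30\ \ (0.31)\,,&
\sin^2\theta_{23}&\simeq0.47\ \ (0.47)\,,\\
\sin^2\theta_{13}&\simeq0.024\ \ (0.022)\,,&
\Delta m^2_{21}/\Delta m^2_{31}&\simeq0.028\ \ (0.030)\,.
\end{aligned}
\end{equation}

It remains to prove eq.(\ref{pred}). By the cofactor formula, $M_R^{-1}$ has the
same exponents as $M_R$. Up to an overall factor, the first row of $M_DM_R^{-1}$
is thus of order $(1,\lambda^2,\lambda^4)$, so $m_{11}=O(\lambda^4)$ and
$m_{12}=O(\lambda^2)$. The charged lepton rotation then gives the first two
relations. The cofactors of $m$ obey ${\cal C}_{33}=O(\lambda^4)$ and
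${\cal C}_{23}=O(\lambda^2)$, and the others are $O(1)$. The $\tau$ direction is
$(O(\lambda^3),O(\lambda^2),1)$, so ${\cal C}_{\tau\tau}=O(\lambda^3)$. This is
the third relation, and (C) is proved.

For inverted ordering, the measured angles make $|m_{ee}|$ at least about a third
of the largest mass. The model therefore points to normal ordering and to
suppressed neutrinoless double beta decay. The overall neutrino mass is an input
and requires $M_0$ to be a few times $10^{13}$ GeV. The numerical coefficients
quoted for quarks and leptons are leading-order values rather than a fit, and I
do not claim that the neutrino shifts are unique.

\medskip\noindent
We come last to the anomalies. The Green-Schwarz mechanism requires the mixed
anomalies $A_{3,2,1}$ to be in the ratio of the levels $k_{3,2,1}$, and
${\rm Tr}\,YX^2$ to vanish [18]. In eq.(\ref{X}) the charges add up to 6 for each
of $Q,u^c,e^c$, to 3 for each of $d^c,L$, and to zero for the four Higgs
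doublets. Hence
\begin{equation}
\begin{gathered}
A_3=\tfrac12(12+6+3)=\tfrac{21}2\,,\qquad A_2=\tfrac12(18+3)=\tfrac{21}2\,,\\
A_1={\rm Tr}\,Y^2X=6\big(\tfrac16+\tfrac43+1\big)+3\big(\tfrac13+\tfrac12\big)
=\tfrac{35}2\,.
\end{gathered}
\end{equation}
Quarks and leptons cancel in ${\rm Tr}\,YX^2$, and the doublets give
$\frac{25}4-1-\frac{49}4=-7$. Replacing $X$ by $X+\frac15Y$ changes no coupling
and none of the $A_i$, while it adds $\frac25A_1=7$ to this trace. The gauged
generator is therefore $X+\frac15Y$.

As in refs.[3,4], the cubic and gravitational anomalies involve hidden singlets
and are not fixed here, and the vev's are assumed rather than derived. The
Fayet-Iliopoulos term of an anomalous $U(1)$ makes the two vev's unequal, which
is allowed provided they are of the same order. The charges that give the quark
and lepton spectrum with one small parameter thus satisfy
$A_3:A_2:A_1=1:1:5/3$, as required for $\sin^2\theta_W=3/8$.

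\bigskip
{\small
\begin{enumerate}
\renewcommand{\labelenumi}{[\arabic{enumi}]}
\setlength{\itemsep}{0pt}
\item C. Cornella, D. Curtin, E.T. Neil and J.O. Thompson, arXiv:2306.08026.
\item C.D. Froggatt and H.B. Nielsen, Nucl. Phys. B147 (1979) 277.
\item L. Ib\'a\~nez and G.G. Ross, Phys. Lett. B332 (1994) 100.
\item E. Papageorgiu, {\it Fermion masses and mixing from an extra gauge
symmetry}, preprint LPTHE-Orsay 94-84.
\item E. Papageorgiu, hep-ph/9510352; R.G. Roberts, A. Romanino, G.G. Ross and
L. Velasco-Sevilla, hep-ph/0104088.
\item I. de Medeiros Varzielas, G.G. Ross and J. Talbert, arXiv:1710.01741.
\item V. Jain and R. Shrock, hep-ph/9412367.
\item G.L. Kane, S.F. King, I.N.R. Peddie and L. Velasco-Sevilla,
hep-ph/0504038.
\item M. Ibe, S. Shirai and K. Watanabe, arXiv:2412.19484.
\item N. Maekawa, Prog. Theor. Phys. 106 (2001) 401.
\item M. Leurer, Y. Nir and N. Seiberg, Nucl. Phys. B420 (1994) 468; E. Dudas,
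S. Pokorski and C.A. Savoy, hep-ph/9504292.
\item L.J. Hall and A. Ra\v sin, Phys. Lett. B315 (1993) 164.
\item H.M. Lee et al., Phys. Lett. B694 (2011) 491.
\item H. Georgi and C. Jarlskog, Phys. Lett. B86 (1979) 297.
\item S.F. King, hep-ph/9912492.
\item P.H. Frampton, S.L. Glashow and D. Marfatia, Phys. Lett. B536 (2002) 79.
\item I. Esteban et al., JHEP 12 (2024) 216.
\item M.B. Green and J.H. Schwarz, Phys. Lett. B149 (1984) 117; L. Ib\'a\~nez,
Phys. Lett. B303 (1993) 55.
\end{enumerate}}

\end{document}
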